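\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\calt}{{\cal T}}
\newcommand{\calk}{{\cal K}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Two-loop non-planar scalar functions:\\ one integration for three legs, two for four or more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The mixed analytical/numerical method of Guillet, Pilon, Shimizu and Zidi writes massive two-loop functions as double integrals, and has been worked out for up to five internal lines. We determine when one integration is enough for the non-planar topologies, which start at six lines. At every order $\eps^k$ of dimensional regularisation, the crossed vertex with six arbitrary masses is reduced to single integrals of polylogarithms of weight $3+k$, divided by the square root of a quartic. The four-dimensional integrand is given explicitly. For every non-planar topology with four or more legs and independent masses, we prove that no single integral of polylogarithms exists. The double integral is optimal there.
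\end{abstract}

\section{Introduction}

Two-loop electroweak corrections involve diagrams with many different masses, for which closed formulae are rare. Besides fully numerical techniques such as sector decomposition \cite{secdec} and auxiliary mass flow \cite{amflow}, one may integrate analytically as far as polylogarithms allow and treat the rest by quadrature. Guillet, Pilon, Shimizu and Zidi \cite{letter} organised this systematically: any scalar two-loop function is a double integral of a ``generalised one-loop function''. They carried out the programme in ref.~\cite{source} for $I\le5$ internal lines, where all topologies are planar. It is natural to ask whether the second integration is needed.

\medskip\noindent
Single integrals have long been known for diagrams with a bubble subgraph \cite{bbbb,freitas} and for the two-point kite \cite{bb}. For vertex functions with arbitrary masses, Kreimer's parallel/orthogonal space method \cite{kreimer} gives double integrals of dilogarithms, for the planar \cite{ckk} and the crossed topology \cite{fkk}. To our knowledge, the latter is still the representation of lowest dimension for the general crossed vertex. Single integrals have been found for special mass assignments \cite{hm,bddpt}. With more legs, the non-planar six-line ``tardigrade'' is associated with a K3 surface \cite{bestiary,dhv,spectrum}, and is therefore expected to need two integrations (``rigidity two'' in ref.~\cite{bestiary}). These works identify the surface met along a given order of integration, in the graph hypersurface, or on the maximal cut. They do not prove that no other representation can avoid it.

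\medskip\noindent
This article settles the question for all non-planar scalar topologies. Let $N$ be the number of vertices at which external momentum enters, and $n=4-2\eps$ the dimension.

\medskip\noindent
{\bf Result 1 ($N=3$).} The crossed vertex with six arbitrary complex masses is, up to an explicit factor, a signed sum of at most six terms
\[
\int_{-\infty}^{\infty}\frac{dz}{\sqrt{Q(z)}}\;\sum_{k\ge0}\eps^k\,P_{3+k}(z).
\]
Here $Q$ is a quartic and $P_{3+k}$ is a polylogarithm of weight $3+k$ with algebraic arguments. The formula holds above and below all thresholds. It is stated with its hypotheses in section~\ref{crossed}.

\medskip\noindent
{\bf Result 2 ($N\ge4$).} In $n=4$, no non-planar two-loop scalar function with $N\ge4$, regarded as a function of independent masses and momenta, is a finite sum of single integrals of algebraic functions times polylogarithms, of any weight.

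\medskip\noindent
For Result 1 we combine two existing ideas: the light-cone linearisation of refs.~\cite{kreimer,ckk,fkk}, here applied to Feynman parameters, and a Stokes-type identity in the spirit of refs.~\cite{letter,source}. The new step is a splitting into terms that each admit a third analytic integration, with a last variable chosen term by term. Result 2 rests on monodromy. Related arguments connect planar graphs with hyperelliptic curves in ref.~\cite{dhv}, and show that a certain double integral is not polylogarithmic in ref.~\cite{bd}.

\medskip\noindent
Section~\ref{prelim} fixes the notation. Section~\ref{five} reduces a five-line function with a weight factor to a single integral. Section~\ref{six} applies this to the vertex functions, and section~\ref{nogo} proves Result 2. Appendix~\ref{appW} contains a differentiation formula, appendices~\ref{appmono} and \ref{appK3} the geometric facts used in section~\ref{nogo}, and appendix~\ref{checks} some analytic checks.

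\section{Preliminaries}\label{prelim}

\subsection{Re-parametrisation of the Feynman parameters}

A two-loop diagram which does not factorise consists of three chains of lines $S_1,S_2,S_3$ joining two vertices. It is non-planar when every chain has at least two lines and carries an external leg. A line $e\in S_j$ has momentum $\ell_j+k_e$, where $\ell_1+\ell_2+\ell_3=0$ and $k_e$ is external. We normalise the function as
\begin{equation}
J=\int\frac{d^n\ell_1}{i\pi^{n/2}}\frac{d^n\ell_2}{i\pi^{n/2}}\prod_{j=1}^3\prod_{e\in S_j}\frac1{m_e^2-(\ell_j+k_e)^2}.
\end{equation}
As in ref.~\cite{letter}, the Feynman parameter of $e\in S_j$ is written $\rho_ju_e$, with $\sum_{e\in S_j}u_e=1$. Then
\begin{align}
J&=\Gamma(I-n)\int[d\rho]\,\prod_j\rho_j^{|S_j|-1}\,U^{-n/2}\int[du]\;\Phi^{\,n-I},\label{param}\\
\Phi&=\sum_j\rho_jM_j-\frac{\rho_1\rho_2\rho_3}{U}\,q^2,\qquad U=\rho_1\rho_2+\rho_2\rho_3+\rho_3\rho_1,\label{Phi}
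\end{align}
where $\bar k_j=\sum_{S_j}u_ek_e$, $q=\sum_j\bar k_j$ and $M_j=\sum_{S_j}u_e(m_e^2-k_e^2)+\bar k_j^2$. By projective invariance we may take $[d\rho]=d^3\rho\,\delta(1-\rho_2-\rho_3)$. For a chain of two lines with masses $m_{j0},m_{j1}$, separated by a leg $p_j$, there is one parameter $u_j\in[0,1]$ and
\begin{equation}
M_j(u_j)=m_{j0}^2+\delta_ju_j+p_j^2u_j^2,\qquad \delta_j=m_{j1}^2-m_{j0}^2-p_j^2 .
\end{equation}
We also set $x_j=\rho_1\rho_2\rho_3/(\rho_jU)$, so that $\sum_jx_j=1$.

\medskip\noindent
In sections~\ref{five} and \ref{six} the momenta are real and $\Im m_e^2\le-\gamma<0$. Real masses are the usual limit. Thus
\begin{equation}
|\Phi|\ge-\Im\Phi\ge\gamma\,(\rho_1+\rho_2+\rho_3),\label{bound}
\end{equation}
and eq.~(\ref{param}) converges absolutely near $\eps=0$ for every UV finite diagram. In those sections the external momenta lie in a plane with two real null directions. We use light-cone components $p^\pm$ in this plane, with $p^2=p^+p^-$. For three legs the condition is $\lambda(p_1^2,p_2^2,p_3^2)>0$, where $\lambda(a,b,c)=(a-b-c)^2-4bc$. It holds for non-collinear momenta as soon as one of them is timelike.

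\subsection{Single integrals}\label{defsingle}

Let $G(a_1,\dots,a_k;x)=\int_0^xdt\,G(a_2,\dots,a_k;t)/(t-a_1)$, with the usual regularisation. A \emph{polylogarithm of weight $k$} is a rational linear combination of products of such functions, on any branch, of total weight $k$. The constant $2\pi i$ has weight one. We use the standard integration rule \cite{brown,panzer}:
\begin{quote}
(R) If $f$ and the arguments of a polylogarithm $P$ of weight $k$ are rational in $t$, a convergent integral $\int P\,d\ln f$ is a polylogarithm of weight $k+1$. Its arguments are rational in the end points, in the coefficients, and in the zeros and poles of $f$, of the arguments of $P$ and of their differences.
\end{quote}
A holomorphic function of parameters $b$, defined on some open set, is a \emph{single integral} if it is a finite sum of convergent terms
\begin{equation}
\int_{\cal C}dz\;{\cal R}(z,b)\,P(z,b).\label{single}
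\end{equation}
Here ${\cal R}$ is algebraic, and $P$ is a polylogarithm with arguments algebraic in $(z,b)$. The path ${\cal C}$ moves continuously with $b$ and meets singularities at most at its end points. These are infinite or algebraic in $b$. Such representations were studied in ref.~\cite{hm}.

\section{Topologies with $I=5$: the kite with a weight factor}\label{five}

Take $|S_1|=|S_2|=2$ and $|S_3|=1$, so that $M_3=m_3^2$ and $q=q_0+u_1p_1+u_2p_2$. Assume $p_1^+p_2^+\ne0$. For a bounded function $\chi$ of the Feynman parameters, define
\begin{equation}
\calk[\chi]=\int[d\rho]\,\rho_1\rho_2\,U^{-2+\eps}\int_0^1du_1\int_0^1du_2\;\chi\,\Phi^{-1-2\eps}.
\end{equation}
The kite itself is $\Gamma(1+2\eps)\,\calk[1]$.

\subsection{Light-cone change of variables}

We trade $(\rho,u_1,u_2)$ for $(y,r,z,s)$ through
\begin{equation}
(\rho_1,\rho_2,\rho_3)=\big(r(1-y),\,y,\,1-y\big),\qquad u_1=z+\frac{s}{\theta r},\qquad u_2=\frac sy-h,
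\end{equation}
where $\theta=p_1^+/p_2^+$ and $h=\theta z+q_0^+/p_2^+$. This gives $U=(1-y)(y+r)$ and
\begin{equation}
[d\rho]=(1-y)\,dy\,dr,\qquad du_1du_2=\frac{y+r}{yr}\,dz\,ds,\qquad q^+=p_2^+s\,\frac{y+r}{yr}.
\end{equation}
The last term of eq.~(\ref{Phi}) becomes $-(1-y)\,s\,p_2^+(q_0^-+u_1p_1^-+u_2p_2^-)$. For the other terms we use
\begin{align*}
rM_1(u_1)&=rM_1(z)+s\,\big[\delta_1/\theta+p_2^+p_1^-(u_1+z)\big],\\
yM_2(u_2)&=yM_2(s-h)+(1-y)\,s\,\big[\delta_2+p_2^2(u_2+s-h)\big].
\end{align*}
The terms containing $u_1$ and $u_2$ cancel in the sum, leaving
\begin{equation}
\Phi=yA+(1-y)(B+r\mu),\label{Phinew}
\end{equation}
with $D=p_1^-p_2^+-p_1^+p_2^-$ and
\begin{equation}
\begin{aligned}
\mu&=M_1(z),\qquad A=M_2(s-h),\\
B&=m_3^2+\big(\delta_2+\delta_1/\theta-2\,q_0\cdot p_2+Dz\big)\,s+p_2^2s^2 .
\end{aligned}\label{muAB}
\end{equation}
We arrive at
\begin{gather}
\calk[\chi]=\int_{-\infty}^\infty dz\int_{\Pi(z)}\frac{ds\,dy\,dr\;\chi}{(y+r)\,\Phi}\left[\frac{(1-y)(y+r)}{\Phi^2}\right]^\eps,\label{kernel}\\
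\Pi(z)=\{0<y<1,\ r>0,\ hy<s<(h+1)y,\ -zr<s/\theta<(1-z)r\},\notag
\end{gather}
where $\Phi^{-2\eps}$ is defined by the principal logarithm of $\Phi$. Since $A-B$ is linear in $s$, $\Phi$ is a second order polynomial in $(s,y,r)$, and $\Pi(z)$ is a polyhedral domain. The inner integral is therefore of generalised one-loop type, with a linear denominator.

\medskip\noindent
For later use, define $a_j=x_jq^+-u_jp_j^+$. Since $x_1=y/(y+r)$ and $x_2=r(1-y)/(y+r)$,
\begin{equation}
a_1=-p_1^+z,\qquad a_2=p_2^+(h-s).\label{a12}
\end{equation}

\subsection{Three analytic integrations}\label{three}

Take $\chi=1/(s-s_*)$, where $s_*$ is affine in $z$ with a constant non-zero imaginary part. At fixed $(z,s)$ the domain is a rectangle $y_0<y<y_1$, $r_0<r<r_1$, possibly empty, with
\[
y_i\in\Big\{\frac sh,\ \frac s{h+1},\ 1\Big\},\qquad r_j\in\Big\{-\frac{s}{\theta z},\ \frac{s}{\theta(1-z)},\ \infty\Big\}.
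\]
Introduce
\begin{equation}
\begin{gathered}
R(y)=\Phi|_{r=-y}=\mu\,(y-y_+)(y-y_-),\qquad g(y)=\frac{y-y_+}{y-y_-},\\
y_\pm=\frac{\mu+B-A\pm\sqrt\Lambda}{2\mu},\qquad \Lambda(s)=(A-B-\mu)^2-4\mu B .
\end{gathered}
\end{equation}
The key fact is that $\Lambda$ is only \emph{quadratic} in $s$. We write
\begin{equation}
\Lambda=Q+\Lambda_1(s-s_*)+\Lambda_2(s-s_*)^2,\qquad Q(z)=\lambda(\mu,A,B)\big|_{s=s_*},\label{defQ}
\end{equation}
and assume that $Q$ is not the zero polynomial. The finitely many $z$ with $\mu Q=0$ can be ignored. We now follow the coefficient of $\eps^k$ in eq.~(\ref{kernel}).

\medskip\noindent
\emph{Integration over $r$.} Set $T=\mu(1-y)(y+r)/\Phi$. Then $1-T=R/\Phi$ and
\begin{equation}
\frac{dr}{(y+r)\Phi}=\frac{d\ln T}{R},\qquad \frac{(1-y)(y+r)}{\Phi^2}=\frac{T(1-T)}{\mu R}.
\end{equation}
The result is $1/R$ times a polylogarithm of weight $k+1$. It is built from $\ln(\mu R)$ and from functions $G(\dots;T|_{r=r_j})$ with letters $0$ and $1$.

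\medskip\noindent
\emph{Integration over $y$.} We have $dy/R=d\ln g/\sqrt\Lambda$. The finite zeros and poles in $y$ of $R$, $T$ and $1-T$ are among $1$, $-r_j$, $y_\pm$ and the root of the linear function $\Phi(y,r_j)$. By (R), we obtain $1/\sqrt\Lambda$ times a polylogarithm of weight $k+2$, with arguments rational in $s$ and $\sqrt\Lambda$.

\medskip\noindent
\emph{Integration over $s$.} The Euler variable\footnote{The root $\sqrt\Lambda$ is continuous along the real $s$ axis. If $\Lambda$ is a perfect square, take the polynomial equal to $\sqrt Q$ at $s_*$.}
\begin{equation}
w=\frac{s-s_*}{2Q+\Lambda_1(s-s_*)+2\sqrt Q\sqrt\Lambda}
\end{equation}
satisfies
\begin{equation}
s-s_*=\frac{4Qw}{(1-\Lambda_1w)^2-4Q\Lambda_2w^2},\qquad \frac{ds}{(s-s_*)\sqrt\Lambda}=\frac{d\ln w}{\sqrt Q}.\label{euler}
\end{equation}
Both $s$ and $\sqrt\Lambda$ are rational in $w$. Applying (R) between the points $s=0,h,h+1$ yields
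\begin{equation}
\calk\Big[\frac1{s-s_*}\Big]=\int_{-\infty}^\infty\frac{dz}{\sqrt{Q(z)}}\sum_{k\ge0}\eps^kP_{3+k}(z),\label{Kfinal}
\end{equation}
where $P_{3+k}$ is a polylogarithm of weight $3+k$, with arguments algebraic in $z$, the masses and the momenta.

\medskip\noindent
One expression for $P_{3+k}$, continued analytically, serves on each of the at most five intervals cut out by $z=0,1$ and $h=0,-1$. Indeed, on such an interval $\Pi(z)$ is the image of at most two unit cubes under $s=y(h+u_2)$, $r=s/[\theta(u_1-z)]$. On each cube, $h+u_2$ and $u_1-z$ keep their sign and run linearly between end points which vanish either identically or nowhere. A small complex shift of $z$ thus multiplies $s$ and $r$ by factors uniformly close to one. This preserves the lower bound (\ref{bound}) on $|\Phi|$ up to a constant, so the inner integral of eq.~(\ref{kernel}) is analytic in $z$.

\subsection{The integrand at $\eps=0$}

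Let
\begin{equation}
W(s)=\sqrt\Lambda\int_{y_0}^{y_1}dy\int_{r_0}^{r_1}\frac{dr}{(y+r)\Phi},
\end{equation}
so that $P_3=\int W\,d\ln w$. Appendix~\ref{appW} shows that $dW=\sum_{i,j=0}^1(-1)^{i+j}\eta(y_i,r_j)$, where
\begin{equation}
\begin{aligned}
\eta(y,r)&=\big[\ln(y+r)-\ln\Phi(y,r)\big]\,d\ln\frac{g(y)}{g(-r)}+\ln\Phi(y,r)\;d\ln g(1),\\
\eta(y,\infty)&=\ln\big[(1-y)\mu\big]\,d\ln\frac{g(1)}{g(y)},\qquad \eta(1,\infty)=0 .
\end{aligned}\label{eta}
\end{equation}
Here $d$ is the total differential in $s$, and the undifferentiated logarithms are principal. The function $W$ is continuous for $s\ne0$. It is at most logarithmic at $s=0$, and it vanishes at a non-zero end of the range of $s$, where $y_0=y_1=1$. An integration by parts therefore has no boundary term:
\begin{equation}
P_3(z)=-\int_{s=\min(0,h)}^{s=\max(0,h+1)}\ln\frac{w(s)}{w(0)}\;\sum_{i,j=0}^1(-1)^{i+j}\,\eta(y_i,r_j).\label{P3}
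\end{equation}
The first logarithm is continued from $s=0$, and values of $s$ with an empty rectangle are omitted.

\medskip\noindent
The arguments in eq.~(\ref{eta}) are rational in $w$. Their zeros and poles lie over $s=\infty$ or over the roots of $A$, $R(y_i)$, $R(-r_j)$, $\Phi(y_i,r_j)$, $y_i+r_j$ and $1-y_i$. All of these have degree at most two in $s$, so only quadratic equations have to be solved. Apart from simpler terms, eq.~(\ref{P3}) is then a sum of the trilogarithmic integrals
\begin{equation}
\int\frac{dw}{w-\beta}\,\ln w\,\ln\Big(1-\frac w\alpha\Big)=G(\beta,0,\alpha;w)+G(\beta,\alpha,0;w).
\end{equation}

\section{Topologies with $I=6$ and $N=3$}\label{six}

\subsection{The crossed vertex ($e12|34|34|e|e|$)}\label{crossed}

Each chain has two lines, $p_1+p_2+p_3=0$ and $q=\sum_ju_jp_j$. The quantity $D$ is invariant under cyclic permutations of the chains, and $D^2=\lambda(p_1^2,p_2^2,p_3^2)>0$. In particular, at most one $p_j^+$ vanishes. Define
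\begin{equation}
c_1=p_2^+p_3^+,\quad c_2=p_3^+p_1^+,\quad c_3=p_1^+p_2^+,\qquad \Delta=\sum_jc_j\,(m_{j1}^2-m_{j0}^2).
\end{equation}
We assume $\Im\Delta\ne0$. The remaining case follows by continuity of $J$ in the complex masses.

\medskip\noindent
On the cube of the $u_j$, consider the constant vector field $v=\sum_j(c_j/\rho_j)\,\partial/\partial u_j$. Put $c=p_1^+p_2^+p_3^+$. Since $\sum_jc_jp_j^2=c\sum_jp_j^-=0$, eq.~(\ref{Phi}) gives
\begin{align}
L\equiv v\,\Phi&=\sum_jc_j(\delta_j+2p_j^2u_j)-c\,q^--q^+\sum_jc_jx_jp_j^-\notag\\
&=\Delta-\sum_jc_j\,p_j^-a_j .
\end{align}
Moreover $v\,a_j=c\,(x_j\sum_k\rho_k^{-1}-\rho_j^{-1})=0$, so that $vL=0$. As $\Im L=\Im\Delta$, the function $1/L$ is bounded. We obtain the Stokes-type identity
\begin{equation}
(1+2\eps)\,\Phi^{-2-2\eps}=-v\big(\Phi^{-1-2\eps}/L\big).
\end{equation}
Inserted in eq.~(\ref{param}), it leaves the six faces $u_j=\sigma$ of the cube:
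\begin{equation}
J=\Gamma(1+2\eps)\sum_{j=1}^3\sum_{\sigma=0}^1(-1)^\sigma\,\calk_{j\sigma}\big[c_j/L\big].
\end{equation}
The face $u_3=\sigma$ is the kite of section~\ref{five} with $m_3=m_{3\sigma}$ and $q_0=\sigma p_3$. It contributes only if $c_3=p_1^+p_2^+\ne0$, which is exactly the assumption made there. From $\sum_ja_j=0$ and eq.~(\ref{a12}),
\begin{equation}
L=\Delta+D\,(p_2^+a_1-p_1^+a_2)=c_3D\,(s-s_*),\qquad s_*=h+z-\frac{\Delta}{c_3D}.\label{sstar}
\end{equation}
The weight factor is thus the one treated in section~\ref{three}. At large $z$ and $s=s_*$, eq.~(\ref{muAB}) gives $(\mu,A,B)=z^2(p_1^2,p_2^2,p_3^2)+O(z)$. Hence $Q$ is a quartic with leading coefficient $D^2\neq0$. The other faces follow by cyclic relabelling of the chains, and the amplitude reads
\begin{equation}
\boxed{\;J=\frac{\Gamma(1+2\eps)}{D}\sum_{j:\,c_j\ne0}\ \sum_{\sigma=0}^1(-1)^\sigma\int_{-\infty}^\infty\frac{dz}{\sqrt{Q^{(j\sigma)}(z)}}\sum_{k\ge0}\eps^k\,P^{(j\sigma)}_{3+k}(z)\;}\label{main}
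\end{equation}
with $Q$ given by eqs.~(\ref{muAB}), (\ref{defQ}) and (\ref{sstar}), and $P_3$ by eq.~(\ref{P3}). Every term converges absolutely along the real axis. This is Result 1.

\medskip\noindent
Two light-like legs are allowed. One $p_j^+$ then vanishes and only two terms remain. When no $p_j^+$ vanishes, a comparison of coefficients in $s$ gives
\[
B=M_3\big(\sigma-s\,p_2^+/p_3^+\big)+(p_2^+/p_3^+)\,D\,s\,(s-s_*),
\]
and therefore
\begin{equation}
Q^{(3\sigma)}(z)=\lambda\Big(M_1(z),\ M_2\big(z-\tfrac{\Delta}{c_3D}\big),\ M_3\big(z+\tfrac{\Delta}{c_2D}\big)\Big).
\end{equation}
Since $\sum_j1/c_j=0$, the six quartics differ only by translations of $z$.

\subsection{Other topologies with $N\le3$}

Assume here that no leg is light-like. The kites $\calt_{22\_4\_0\_2}$ and $\calt_{23\_3\_1\_2}$ of ref.~\cite{source} have $\chi=1$. With an auxiliary $s_*$, eq.~(\ref{euler}) turns $ds/\sqrt\Lambda$ into a rational form in $w$. After partial fractions and integration by parts, (R) gives a single integral at each order in $\eps$.

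\medskip\noindent
In the planar ladder vertex, $S_1$ has three lines $e=0,1,2$. Put $c'_0=k_1^+-k_2^+$ and cyclically, and take $v=\rho_1^{-1}\sum_ec'_e\,\partial/\partial u_e$. Then
\[
L=v\,\Phi=\sum_ec'_e\,(m_e^2-k_e^2-k_e^-a_1),\qquad a_1=x_1q^+-\sum_eu_ek_e^+,\qquad vL=0.
\]
For $\Im\sum_ec'_em_e^2\ne0$, the Stokes-type identity gives three kites. By eq.~(\ref{a12}) their weight factors depend on $z$ only, so they are single integrals too. The remaining topologies with $N\le3$ contain a bubble, and are covered up to their finite part by the dispersion method \cite{bbbb,freitas}.

\section{Non-planar topologies with $N\ge4$}\label{nogo}

These functions are UV finite, and we set $n=4$. Choose one leg $p_j$ on each chain. Because $N\ge4$, momentum conservation does not relate $p_1,p_2,p_3$. We fix real Euclidean external momenta for which these three are linearly independent, and regard $J$ as a function of the $m_e^2$. All scalar products in this section are Euclidean.

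\subsection{A property shared by all single integrals}

Suppose that a germ $f$ continues along every path outside an algebraic hypersurface, and that its branches span a space $V(f)$ of finite dimension. We say that $f$ is \emph{of curve type} if every composition factor of the monodromy representation $V(f)$ occurs in $H^0$ or $H^1$ of a smooth projective family of curves, possibly disconnected. The hypersurface may be enlarged at will. Sums of such germs are of curve type, and so are linear combinations of their branches. Appendix~\ref{appmono} proves two facts.
\begin{itemize}
\item[(a)] A single integral is of curve type.
\item[(b)] Let $f(b,m^2)$ be of curve type and holomorphic at $m^2=\infty$. Assume that it stays holomorphic there when $b$ is continued outside a hypersurface, with $|m^2|$ large. Then its coefficients in $1/m^2$ are of curve type.
\end{itemize}
We assume that $J$ is of curve type and derive a contradiction.

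\subsection{A sixfold discontinuity}

Let $E$ be the set of the six lines adjacent to the legs $p_j$. Their momenta $K_e$ are $K_j$ and $K_j+p_j$, with $K_1+K_2+K_3=q_0$ fixed. Let $\varphi:\mathbb C^8\to\mathbb C^6$ send the loop momenta to the six squares $K_e^2$. The fibre $X$ over $(-m_e^2)_{e\in E}$ is the surface where these lines are on shell. It carries the two-form $\omega=d^4\ell_1d^4\ell_2/\bigwedge_{e\in E}dK_e^2$.

\medskip\noindent
Take positive weights $\alpha_e=\rho_j(1-u_j),\ \rho_ju_j$. The quadratic function $\sum_E\alpha_eK_e^2$ has a positive definite Hessian. Its unique stationary point $K^*$ obeys $K_j^*+u_jp_j=x_jq$, where $q=q_0+\sum u_jp_j$. Choose the $u_j$ so that $q$ lies in none of the planes spanned by two of the $p_j$. A linear relation among the $dK_e^2$ at $K^*$ amounts to a vector common to the three planes spanned by $(K_j^*,p_j)$, that is by $(q,p_j)$. Such a vector is a multiple of $q$, so $d\varphi$ has rank five.

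\medskip\noindent
By the Morse lemma with parameters, the fibres near $K^*$ are
\begin{equation}
\xi_1^2+\xi_2^2+\xi_3^2=t\label{fold}
\end{equation}
in real analytic coordinates. Here $t$ is a local coordinate on the space of the masses, and the hypersurface ${\cal H}=\{t=0\}$ has normal $\alpha$ at $\varphi(K^*)$. The value of $\sum\alpha_eK_e^2$ confines all real points of these fibres to a neighbourhood of $K^*$. For small $t>0$, the real locus of $X$ is thus exactly the sphere $\delta$ of eq.~(\ref{fold}).

\medskip\noindent
The Euclidean integral $J=\pi^{-4}\int d^4\ell_1d^4\ell_2\prod_e(m_e^2+K_e^2)^{-1}$ is holomorphic for all $m_e^2\notin(-\infty,0]$. Its discontinuity in $m_e^2$ replaces a propagator by a delta function. We take the six discontinuities with $e\in E$ at a generic real point with small $t>0$, keeping the other $m_e^2$ positive. Up to a non-zero constant this gives
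\begin{equation}
f=\int_\delta\frac{\omega}{\prod_{e\notin E}(m_e^2+K_e^2)} .
\end{equation}
Being a combination of $2^6$ branches of $J$, the function $f$ is of curve type.

\medskip\noindent
Now let one $m_e^2$ with $e\notin E$ become large. Outside a hypersurface in the other masses, the surfaces $X$ deprived of the other poles form a topologically locally trivial family. The cycle $\delta$ is transported to compact cycles, on which the expansion in $1/m_e^2$ converges. So (b) applies. Repeating this for each $e\notin E$, we find that
\begin{equation}
f_0=\int_\delta\omega
\end{equation}
is of curve type. It is not zero, since it is the integral of a positive density.

\subsection{Monodromy of the discontinuity}

For generic masses $X$ is smooth, and it is cut out by three quadrics in an affine space of dimension five. Appendix~\ref{appK3} shows that its closure in $\mathbb P^5$ has six ordinary double points at infinity and no other singularity there. This fails only on three hypersurfaces, each involving the masses of one chain. The blow-up $\widetilde X$ of these points is a K3 surface, in agreement with refs.~\cite{dhv,spectrum}. By adjunction, $\omega$ extends to a holomorphic two-form on $\widetilde X$.

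\medskip\noindent
At a generic point of ${\cal H}$, the node (\ref{fold}) is the only new singularity. At infinity this is clear: the normal $\alpha$ has no zero component, so ${\cal H}$ is not one of the three exceptional hypersurfaces. At finite distance, consider the pairs $(K,[\alpha'])$ with $\sum\alpha'_e\,dK_e^2=0$ and $\varphi(K)$ in the Zariski closure of ${\cal H}$. Split this algebraic set into smooth pieces. Over a generic point of ${\cal H}$, every piece that occurs maps submersively to ${\cal H}$. Hence $\alpha'$ is normal to ${\cal H}$, and $K$ is the unique stationary point for these weights.

\medskip\noindent
By the Picard--Lefschetz formula, a small loop around ${\cal H}$ acts on $H^2(\widetilde X,\mathbb C)$ as the reflection $\tau$ in $\delta$. Here cycles are identified with their Poincar\'e duals. We combine this with a theorem of Deligne \cite[1.12--1.13]{deligne}:
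\begin{quote}
A polarisable variation of Hodge structure on a smooth quasi-projective variety is a direct sum $\bigoplus_i{\cal S}_i\otimes{\cal W}_i$ of complex variations. The ${\cal S}_i$ are pairwise non-isomorphic irreducible local systems and the ${\cal W}_i$ are constant. The Hodge decomposition of each ${\cal S}_i$ is unique up to a shift of the types.
\end{quote}
Since $\tau-1$ has rank one, $\tau$ acts non-trivially on exactly one irreducible summand ${\cal S}$ of $H^2(\widetilde X,\mathbb C)$. This summand has multiplicity one, so it is a subvariation. It contains $\delta$ and is spanned by the orbit of $\delta$, so it is stable under complex conjugation. Since $\int_\delta\omega\ne0$, it has a part of type $(0,2)$, and therefore also a part of type $(2,0)$.

\medskip\noindent
Integration of $\omega$ is a non-zero equivariant map from ${\cal S}$ onto $V(f_0)$, so $V(f_0)\simeq{\cal S}$. As $f_0$ is of curve type, ${\cal S}$ also occurs in $H^0$ or $H^1$ of a family of curves. There, the first Hodge indices differ by at most one. In ${\cal S}$ they differ by two, which contradicts the uniqueness up to a shift.

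\medskip\noindent
Thus $J$ is not of curve type, and by (a) it is not a single integral as a function of the masses. Finally, suppose that $J$ were a single integral as a function of masses and momenta in some open region, physical or not. All its branches would be of curve type. So would the restriction of the Euclidean branch to generic fixed momenta, which has just been excluded. This proves Result 2.

\section{Summary}

In four dimensions, the double integral of refs.~\cite{letter,source} can be lowered to a single integral of polylogarithms for a non-planar two-loop scalar function if and only if $N=3$. For the crossed vertex, eq.~(\ref{main}) has one integration fewer than the representation of ref.~\cite{fkk}, and it holds at all orders in $\eps$. Together with the planar cases, this means that one quadrature suffices for every massive two-loop scalar three-point topology. For the tardigrade, the crossed double box and all other non-planar topologies with $N\ge4$, two integrations are necessary.

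\medskip\noindent
Result 2 concerns independent masses and polylogarithmic integrands. It leaves room for simplifications at special masses, and for integrands containing elliptic integrals. We have not treated tensor integrals, infrared divergences or planar topologies with $N\ge4$. No numerical implementation has been carried out, so we make no claim about computing time.

\appendix

\section{Differential of $W$}\label{appW}

Let $F=\ln(y+r)-\ln\Phi(y,r)$, so that $W=\int_{y_0}^{y_1}dy\,[F]_{r_0}^{r_1}\,\partial_y\ln g$. Take $r=r_j(s)$ finite. Differentiation and an integration by parts in $y$ give
\begin{equation}
\frac{d}{ds}\int_{y_0}^{y_1}F\,\partial_y\ln g\;dy=\Big[F\,\frac{d\ln g}{ds}\Big]_{y_0}^{y_1}+\int_{y_0}^{y_1}\big(\partial_sF\,\partial_y\ln g-\partial_yF\,\partial_s\ln g\big)dy .
\end{equation}
The last integrand is rational in $y$ and vanishes at infinity. Its poles are simple and lie at $-r$, at the root $y_\Phi$ of $\Phi(y,r)$, and at $y_\pm$. The residues are the total $s$ derivatives of $-\ln g(-r)$, $\ln g(y_\Phi)$ and $\pm F(y_\pm)$ respectively. Now
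\begin{equation}
\Phi(y_\pm,r)=\mu\,(1-y_\pm)(y_\pm+r).
\end{equation}
This has two consequences. First, the residues at $y_\pm$ do not depend on $r$, so these poles cancel between $r_1$ and $r_0$. Second, because $\Phi$ is linear in $y$,
\[
g(y_\Phi)=\Phi(y_+,r)/\Phi(y_-,r)=g(1)\,g(-r).
\]
The other two poles integrate to $\ln(y+r)$ and $\ln\Phi$. These logarithms are principal, since $y+r>0$ and $\Im\Phi<0$. This gives the first line of eq.~(\ref{eta}).

\medskip\noindent
The limit $r_1=\infty$ occurs only for $0<z<1$, where $\Im\mu<0$. Then $g(-r_1)\to1$, and the terms in $\ln r_1$ cancel between $y_1$ and $y_0$. This gives $\eta(y,\infty)$, which vanishes as $y\to1$. None of the functions $g$ in eq.~(\ref{eta}) is identically zero or infinite, because $R(1)=A$ and $R(0)|_{s=0}=m_3^2\ne0$.

\section{Monodromy of single integrals}\label{appmono}

Curve type may be tested after a finite covering of the parameter space. Indeed, $V(f)$ is a quotient of the representation induced from the covering. A family of curves over the covering is a family with more components over the base, and its cohomology is the induced representation. In particular, factors with finite monodromy are allowed.

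\medskip\noindent
\emph{Proof of (a).} Consider one term (\ref{single}). Pass to a finite covering and remove a hypersurface. Then $z$, ${\cal R}$ and the arguments of $P$ are rational functions on a smooth projective family of connected curves $C_b$. The singularities and end points form a finite set $\Sigma_b$ of disjoint sections, each with a local coordinate $\zeta$. The differential of a polylogarithm is a sum of polylogarithms of lower weight times logarithmic forms. Hence, on the total space of the $C_b\setminus\Sigma_b$, the branches of $P$ span a local system ${\cal P}$ with a filtration whose quotients are constant.

\medskip\noindent
Let $H_b$ be the first homology of $C_b\setminus\Sigma_b$ with coefficients in ${\cal P}$, relative to the directions $\zeta>0$ at the punctures. These spaces form a local system of finite rank. To integrate a class against ${\cal R}\,dz$, stop its paths at a small value $\zeta>0$ and keep the constant term of the expansion in $\zeta$ and $\ln\zeta$. This defines a linear map from $H_b$ to holomorphic germs in $b$. It commutes with continuation, and its image contains the convergent integral (\ref{single}). So $V(f)$ is a subquotient of $H_b$.

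\medskip\noindent
By the exact sequences of the filtration of ${\cal P}$, each composition factor of $H_b$ occurs in the same relative homology with constant coefficients. The latter is built from $H_1(C_b)\simeq H^1(C_b)$ and from constant pieces attached to $\Sigma_b$. This proves (a).

\medskip\noindent
\emph{Proof of (b).} We use the semistable reduction theorem \cite{dm}. After a finite covering and the removal of a hypersurface in $b$, the families of curves attached to $f$ extend over the divisor $m^2=\infty$ with nodal fibres. On a punctured tubular neighbourhood of this divisor, $H^1$ has an invariant filtration with three quotients. They are $H^1$ of the normalised limiting curve, and the first homology and cohomology of its dual graph. All three come from the divisor, and the last two have finite monodromy.

\medskip\noindent
Extracting a coefficient in $1/m^2$ commutes with continuation inside this neighbourhood. The branches of the coefficient over the covering therefore span a subquotient of $V(f)$ restricted to the neighbourhood. Its composition factors have finite monodromy or occur in $H^1$ of the normalised limiting curves. This proves (b).

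\section{Singularities of the cut surface at infinity}\label{appK3}

With a homogenising variable $\zeta$, the surface is given by
\begin{equation}
\sum_jK_j=q_0\zeta,\qquad 2\,p_j\cdot K_j=e_j\zeta,\qquad N_j\equiv K_j^2+m_{j0}^2\zeta^2=0,
\end{equation}
where $e_j=m_{j0}^2-m_{j1}^2-p_j^2$. At $\zeta=0$ the $K_j$ are null and sum to zero. They span a totally null space $\Theta$ of dimension two or one.

\medskip\noindent
If $\dim\Theta=2$, the $K_j$ are pairwise independent. A relation among the differentials of the last six equations requires a vector $\alpha_jK_j+\beta_jp_j$ independent of $j$. This vector is orthogonal to every $K_j$, so it lies in $\Theta^\perp=\Theta$. Then $\beta_jp_j$ is null, whence $\beta_j=0$, and so $\alpha_j=0$. The point is smooth.

\medskip\noindent
If $\Theta$ is spanned by one null vector $\nu$, then $\nu$ cannot be orthogonal to all three $p_j$, whose orthogonal complement is a non-null line. So one $K_j$ vanishes, say $K_3=0$ and $K_1=-K_2=\nu$. Here $\nu$ is one of the two null directions orthogonal to $p_1$ and $p_2$, and $\nu\cdot p_3\ne0$. This gives six points in all.

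\medskip\noindent
Near such a point, the equations containing $p_1$ and $p_2$, together with $N_1=0$ and a normalisation, determine $K_1$ in terms of $(K_3,\zeta)$. The equation containing $p_3$ and the equation $N_1=N_2$ then define a smooth threefold, with tangent space
\begin{equation}
2\,p_3\cdot K_3=e_3\zeta,\qquad \nu\cdot K_3=\nu\cdot q_0\,\zeta .
\end{equation}
The surface is cut out on it by the quadratic form $N_3$. On the plane $\zeta=0$ of the tangent space this form is non-degenerate, because $\nu\cdot p_3\ne0$. At fixed $e_3$, its determinant on the tangent space is therefore an affine function of $m_{30}^2$ with non-zero slope. The point is an ordinary double point, except on a hypersurface involving only $m_{30}^2$ and $m_{31}^2$.

\section{Further checks}\label{checks}

\emph{The massless two-point kite.} Take $p_1=-p_2$, $p_1^2=-1$, $q_0=0$ and all masses zero. Then $\Phi>0$, and eq.~(\ref{kernel}) still applies. We find $\mu=z(1-z)$, $A=(z+s)(1-z-s)$, $B=-s^2$ and $\Lambda=s^2$. The two signs of $s$ contribute equally. For $s>0$ one has $y_0=y_+=s/(1-z)$, $r_0=-y_-=s/z$, $y_1=1$ and $r_1=\infty$, which gives
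\[
W=\zeta(2)-{\rm Li}_2(x),\qquad x=\frac{z(1-z-s)}{(1-z)(z+s)}.
\]
Trading $s$ for $x$ and integrating over $z$, we recover the known value:
\[
\calk[1]=2\int_0^1dz\int_0^{1-z}\frac{ds}s\,W=-2\int_0^1\frac{dx\,\ln x}{(1-x)^2}\,\big[\zeta(2)-{\rm Li}_2(x)\big]=6\,\zeta(3).
\]

\medskip\noindent
\emph{The quartic.} Take $(p_j^+,p_j^-)=(1,S),\,(-1,0),\,(0,-S)$ and a massless first chain, so that $\mu=-Sz(1-z)$. If the other four masses equal $m$, then $s_*=0$ and $Q=\mu(\mu-4m^2)$. This has a double root at $S=-16m^2$, the non-trivial singular point of the elliptic sector of ref.~\cite{mt}. If instead only $m_{20}=m_{31}=m$ are non-zero, then $s_*=m^2/S$ and $Q=\mu\,[\mu-4m^2(1-z-m^2/S)]$. Double roots occur at $S=m^2$ and $S=-8m^2$, the singular points found in ref.~\cite{abgr}.

\begin{thebibliography}{99}
\bibitem{secdec} S.~Borowka et al., \emph{SecDec-3.0}, arXiv:1502.06595.
\bibitem{amflow} X.~Liu and Y.-Q.~Ma, \emph{AMFlow}, arXiv:2201.11669.
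\bibitem{letter} J.~Ph.~Guillet, E.~Pilon, Y.~Shimizu and M.~S.~Zidi, \emph{Framework for a novel mixed analytical/numerical approach for the computation of two-loop $N$-point Feynman diagrams}, arXiv:1905.08115.
\bibitem{source} J.~Ph.~Guillet, E.~Pilon, Y.~Shimizu and M.~S.~Zidi, \emph{Two-loop scalar functions with $I$ internal lines, $I\le5$}, arXiv:2103.01177.
\bibitem{bbbb} S.~Bauberger, F.~A.~Berends, M.~B\"ohm and M.~Buza, \emph{Analytical and numerical methods for massive two-loop self-energy diagrams}, hep-ph/9409388.
\bibitem{freitas} A.~Freitas, \emph{Numerical multi-loop integrals and applications}, arXiv:1604.00406.
\bibitem{bb} S.~Bauberger and M.~B\"ohm, Nucl.\ Phys.\ B445 (1995) 25.
\bibitem{kreimer} D.~Kreimer, Phys.\ Lett.\ B292 (1992) 341.
\bibitem{ckk} A.~Czarnecki, U.~Kilian and D.~Kreimer, \emph{New representation of two-loop propagator and vertex functions}, hep-ph/9405423.
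\bibitem{fkk} A.~Frink, U.~Kilian and D.~Kreimer, \emph{New representation of the two-loop crossed vertex function}, hep-ph/9610285.
\bibitem{hm} M.~Hidding and F.~Moriello, \emph{All orders structure and efficient computation of linearly reducible elliptic Feynman integrals}, arXiv:1712.04441.
\bibitem{bddpt} J.~Broedel, C.~Duhr, F.~Dulat, B.~Penante and L.~Tancredi, \emph{Elliptic polylogarithms and Feynman parameter integrals}, arXiv:1902.09971.
\bibitem{bestiary} J.~L.~Bourjaily, A.~J.~McLeod, M.~von Hippel and M.~Wilhelm, \emph{A (bounded) bestiary of Feynman integral Calabi--Yau geometries}, arXiv:1810.07689.
\bibitem{dhv} C.~F.~Doran, A.~Harder and P.~Vanhove, with an appendix by E.~Pichon-Pharabod, \emph{Motivic geometry of two-loop Feynman integrals}, arXiv:2302.14840.
\bibitem{spectrum} P.~Bargie\l a et al., \emph{The spectrum of Feynman-integral geometries at two loops}, arXiv:2512.13794.
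\bibitem{bd} F.~Brown and C.~Duhr, \emph{A double integral of dlog forms which is not polylogarithmic}, arXiv:2006.09413.
\bibitem{brown} F.~Brown, \emph{On the periods of some Feynman integrals}, arXiv:0910.0114.
\bibitem{panzer} E.~Panzer, \emph{Algorithms for the symbolic integration of hyperlogarithms with applications to Feynman integrals}, arXiv:1403.3385.
\bibitem{deligne} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in Discrete Groups in Geometry and Analysis, Progr.\ Math.\ 67 (1987) 1.
\bibitem{dm} P.~Deligne and D.~Mumford, Publ.\ Math.\ IH\'ES 36 (1969) 75; A.~Grothendieck, SGA 7 I, Expos\'e IX, Lecture Notes in Math.\ 288 (1972).
\bibitem{mt} A.~von Manteuffel and L.~Tancredi, \emph{A non-planar two-loop three-point function beyond multiple polylogarithms}, arXiv:1701.05905.
\bibitem{abgr} U.~Aglietti, R.~Bonciani, L.~Grassi and E.~Remiddi, Nucl.\ Phys.\ B789 (2008) 45.
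\end{thebibliography}

\end{document}
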